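\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\cox{{\mathcal R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Fano varieties of bounded nef complexity]{Smooth Fano varieties of bounded nef complexity and large pseudoindex}
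\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14M10}

\begin{abstract}
We show that a smooth complex Fano variety has a complete intersection Cox ring as soon as its pseudoindex is large compared with its nef complexity. The threshold depends neither on the dimension nor on the Picard number. For each value of the nef complexity, the degrees of the generators and relations fall into finitely many series, up to factors that are projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the classification of Fano manifolds, i.e., smooth complex Fano varieties, in arbitrary dimension. The classical results in this direction sort the varieties $X$ by their coindex $\dim(X)+1-i_X$, where $i_X$ is the index. Kobayashi and Ochiai~\cite{KO} treated coindex at most one, Fujita~\cite{Fu} coindex two and Mukai~\cite{Mu} coindex three.

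For higher Picard number $\rho(X)$, the coindex is unbounded even on products of two projective spaces. A substitute comes from Gongyo's total index~\cite{Go}. Following~\cite{E+}, the \emph{nef complexity} of $X$ is
$$
c_X \ := \ \dim(X)+\rho(X)-\sup \sum a_i,
$$
where the supremum runs over all presentations $-K_X\equiv\sum a_iL_i$ with $a_i\in\QQ_{>0}$ and nef Cartier divisors $L_i\not\equiv 0$. For $\rho(X)=1$, this is the coindex. Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang and Watanabe~\cite{E+} proved $c_X\ge0$, with equality precisely for products of projective spaces, and they listed the threefolds with $c_X\le1$. Watanabe~\cite{Wa} then classified the Fano varieties with $c_X<2$ in all dimensions, allowing klt singularities. For $c_X\ge2$, we know of no result covering all dimensions and Picard numbers.

We treat all values of $c_X$ at once, under the assumption that the \emph{pseudoindex} $\iota_X$, the least anticanonical degree of a rational curve on $X$, is large. The description is in terms of the Cox ring $\cox(X)$, which determines the Fano manifold $X$; see~\cite{ArDeHaLa}.

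\begin{theorem}\label{thm:main}
For every integer $c\ge0$ there is an integer $N(c)$ with the following property. If $X$ is a Fano manifold with $c_X\le c$ and $\iota_X\ge N(c)$, then
$$
\cox(X)\ \cong\ \CC[T_1,\ldots,T_p]/\langle g_1,\ldots,g_q\rangle,
$$
where the $T_i$ are $\Pic(X)$-homogeneous and $g_1,\ldots,g_q$ is a homogeneous regular sequence. In particular, $X$ is a complete intersection in a toric variety.

Moreover, the nef cone of $X$ is generated by a basis $H_1,\ldots,H_\rho$ of $\Pic(X)$, we have $q\le N(c)$, and all but at most $N(c)$ of the $T_i$ have one of $H_1,\ldots,H_\rho$ as their degree. With respect to this basis, all $\deg(T_i)$ and $\deg(g_j)$ have coordinates of absolute value at most $N(c)$.
\end{theorem}

Large dimension cannot replace large pseudoindex; see Example~\ref{ex:grass}. Our $N(c)$ is not explicit, since the proof uses boundedness of Fano varieties of a fixed dimension. For the nef cone and the Picard number there is an explicit threshold.

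\begin{theorem}\label{thm:nef}
Let $X$ be a Fano manifold with $\iota_X>2c_X$. Then $c_X$ is an integer and the nef cone of $X$ is generated by a basis of $\Pic(X)$. Moreover, $X$ is the product of some projective spaces and a Fano manifold $X_0$, possibly a point, with $c_{X_0}\le c_X$ and $\rho(X_0)\le 2c_X$.
\end{theorem}

Applying Theorem~\ref{thm:main} to the factor $X_0$ gives the following finiteness statement.

\begin{corollary}\label{cor:series}
Consider the Fano manifolds with $c_X\le c$ and $\iota_X\ge N(c)$. Up to splitting off projective spaces and changing the numbers of generators of degree $H_1,\ldots,H_\rho$, there are only finitely many possibilities for the lists of degrees $\deg(T_i)$ and $\deg(g_j)$ in Theorem~\ref{thm:main}.
\end{corollary}

The theorem also applies to varieties close to the bound $\rho(X)(i_X-1)\le\dim(X)$ of Mukai's conjecture, a proof of which is given in the preprint~\cite{OA}. Indeed, if the nef cone is generated by a basis of $\Pic(X)$, then $c_X\le \dim(X)-\rho(X)(i_X-1)$.

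\begin{corollary}\label{cor:mukai}
Let $X$ be a Fano manifold whose nef cone is generated by a basis of $\Pic(X)$. If $\rho(X)(i_X-1)\ge\dim(X)-c$ and $i_X\ge N(c)$ hold, then $\cox(X)$ is a complete intersection.
\end{corollary}

We do not know whether the assumption on the nef cone is needed here.

The proof of Theorem~\ref{thm:main} cuts $X$ down to bounded dimension by members of the systems $|H_i|$, as with the ladders of~\cite{Fu,Am}. The difficulty is to show that these systems are nonempty and have mildly singular members. We deduce both from an \emph{upper} bound for the number of sections, which is sharp up to a factor independent of the dimension. It rests on the jet filtration argument of Lyu and Zhang~\cite{LZ}, in the Harder--Narasimhan version of Bie and Yu~\cite{BY}, and on the work of Campana and P\u{a}un~\cite{CP} on foliations. The last step follows the principle behind Hartshorne's conjecture in bounded degree; compare~\cite{ESS}.

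Section~\ref{sec:background} collects the tools. In Section~\ref{sec:nef} we present $X$ as a tower of fibrations and prove Theorem~\ref{thm:nef}. Section~\ref{sec:count} contains the estimates for sections, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. The examples of Section~\ref{sec:ex} show the limits of the statements.

\tableofcontents

\section{Cox rings, slopes and foliations}\label{sec:background}

We fix the terminology and state the results that we use. The ground field is $\CC$. In the rest of the article, a \emph{Fano variety} is a normal projective variety with canonical Gorenstein singularities and ample anticanonical class. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers. A class is \emph{$\QQ$-effective} if a positive multiple of it is effective. For vanishing theorems, inversion of adjunction and the connectedness theorem, see~\cite{KM}.

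\begin{remark}\label{rem:fano}
Let $V$ be a Fano variety.
\begin{enumerate}
\item[(i)] We have $\chi(V,L)=h^0(V,L)$ and $H^i(V,L)=0$ for $i>0$ whenever $L-K_V$ is ample. Every nef class is semiample and defines a fibration $\varphi\colon V\to Y$. Here $R\varphi_*\OO_V=\OO_Y$, the singularities of $Y$ are rational, and line bundles of degree zero on all contracted curves descend to $Y$.
\item[(ii)] The push-forward to $V$ of a pseudoeffective $\QQ$-divisor on a resolution is $\QQ$-effective. Indeed, a small $\QQ$-factorialization of $V$ is a Mori dream space~\cite[Cor.~1.3.2]{BCHM}.
\item[(iii)] The smooth locus of $V$ carries no nonzero regular $k$-form with $k>0$, because $V$ is klt and rationally connected~\cite[Thm.~5.1]{GKKP}.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:cox}
Let $X$ be a Fano manifold. Then $\Pic(X)\cong\ZZ^\rho$, and the Cox ring $\cox(X)=\bigoplus_L H^0(X,L)$ is finitely generated, factorial and Cohen--Macaulay; see~\cite{ArDeHaLa,BCHM,GOST}. Let $\widehat X\subseteq\Spec\cox(X)$ be the set of points where some element of ample degree does not vanish. Its complement has codimension at least two, and $\widehat X\to X$ is a torsor under $(\CC^*)^\rho$. In particular, $\widehat X$ is smooth.
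\end{remark}

The passage of log canonicity to the Cox ring in the next proof is known from~\cite{GOST,BMSZ}.

\begin{lemma}\label{lem:regular}
Let $X$ be a Fano manifold and let $x_1,\ldots,x_s\in\cox(X)$ be nonconstant homogeneous elements. Let $\Delta$ be the sum of their divisors on $X$. If $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is ample, then $x_1,\ldots,x_s$ is a regular sequence.
\end{lemma}

\begin{proof}
For $k\gg0$ and a general $G\in|-k(K_X+\Delta)|$, the pair $(X,\Delta+G/k)$ is log canonical. Let $\omega$ be a rational $k$-canonical form with divisor $-k\Delta-G$, and multiply it by the $k$-th power of the invariant volume form of $(\CC^*)^\rho$. The polar divisor of the resulting form, divided by $k$, makes $X\times(\PP_1)^\rho$ a log canonical pair. Discrepancies can be read off from the form. Hence the same holds on the birational variety $\Spec\cox(X)$, where the polar divisor is the pullback of $k\Delta+G$.

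Thus $(\Spec\cox(X),\sum\operatorname{div}(x_l))$ is log canonical. By~\cite[Thm.~18.22]{K+}, a subvariety of codimension $h$ lies in at most $h$ of the Cartier divisors $\operatorname{div}(x_l)$. So $\langle x_1,\ldots,x_s\rangle$ has height $s$, and the Cohen--Macaulay property gives the assertion.
\end{proof}

We use finite differences as in~\cite{Wa}. Let $P(t_1,\ldots,t_k)$ be a polynomial of degree at most $r_1+\ldots+r_k$. Take its $r_i$-th difference in $t_i$ for all $i$. The result is $r_1!\cdots r_k!$ times the coefficient of $t_1^{r_1}\cdots t_k^{r_k}$. It is also a linear combination of the values of $P$ on a lattice box with side lengths $r_i$, in which the corners have coefficient $\pm1$.

\begin{lemma}\label{lem:adjoint}
Let $L_1,\ldots,L_k$ be nef divisors on a smooth projective variety $Z$ with $L_1^{r_1}\cdots L_k^{r_k}>0$, where $\sum r_i=\dim(Z)$. Then $K_Z+\sum t_iL_i$ is effective for some integers $1\le t_i\le r_i+1$.
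\end{lemma}

\begin{proof}
The polynomial $\chi(K_Z+\sum t_iL_i)$ has a nonzero difference on this box. There, it equals $h^0(K_Z+\sum t_iL_i)$ by Kawamata--Viehweg vanishing.
\end{proof}

Let $Z$ be smooth and projective. By~\cite{BDPP}, a \emph{movable class} $\alpha$ on $Z$ is the same as a linear form on $N^1(Z)$ that is nonnegative on effective divisors. It defines the degree and the slope of torsion-free sheaves. Harder--Narasimhan filtrations exist and are unique, and reflexive tensor products of semistable sheaves are semistable~\cite{GKP}. The \emph{slopes} of a sheaf are those of its Harder--Narasimhan quotients, each repeated according to its rank.

For a foliation $\FF\subseteq T_Z$ put $K_\FF:=-c_1(\FF)$. If $\FF$ is given by a fibration $Z\to Y$, then top forms on a resolution $\widetilde Y$ of $Y$ pull back to sections of $K_Z-K_\FF$. Thus, for every line bundle $L$ on $Y$,
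\begin{equation}\label{eq:pull}
K_{\widetilde Y}+L \text{ effective}\quad\Longrightarrow\quad K_Z-K_\FF+L\text{ effective}.
\end{equation}

\begin{theorem}[Campana--P\u{a}un]\label{thm:CP}
Let $Z$ be a smooth projective variety.
\begin{enumerate}
\item[(i)] Let $\FF$ be a member of the Harder--Narasimhan filtration of $T_Z$ for a movable class. If all slopes of $\FF$ are positive, then $\FF$ is a foliation with algebraic leaves.
\item[(ii)] Let $\FF$ be the foliation given by a fibration $Z\to Y$ with general fiber $G$. Let $\Delta$ be an effective $\QQ$-divisor such that $(G,\Delta|_G)$ is klt and $K_G+\Delta|_G$ is pseudoeffective. Then $K_\FF+\Delta$ is pseudoeffective.
\end{enumerate}
\end{theorem}

For~(i), see~\cite[Thms.~1.1 and~1.4]{CP}. For~(ii), see~\cite[Sec.~3]{CP} or~\cite[Cor.~1.8]{Cla}. There, it is stated on a suitable log smooth model of the fibration. One applies it to the horizontal components with positive coefficient in the crepant pullback of $\Delta$, and pushes forward to $Z$.

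\section{Constraints on the nef cone}\label{sec:nef}

The goal of this section is Theorem~\ref{thm:nef}. We obtain it together with the following more precise structure, on which the later induction runs.

\begin{definition}\label{def:tower}
Let $X$ be a Fano manifold with an ordered basis $H_1,\ldots,H_\rho$ of $\Pic(X)$ consisting of nef classes, such that $-K_X=\sum d_iH_i$ with $d_i>0$. Let $\varphi_k\colon X\to Y_k$ be the fibration given by $H_1+\ldots+H_k$, and let $F_k$ be its general fiber. So $Y_0$ is a point and $Y_\rho=X$. We call $X$ a \emph{tower} if, for $1\le k\le\rho$,
\begin{enumerate}
\item[(i)] the number $c_k:=\dim(Y_k)-\dim(Y_{k-1})-(d_k-1)$ is nonnegative,
\item[(ii)] the classes $H_{k+1},\ldots,H_\rho$ restrict to a basis of $\Pic(F_k)$.
\end{enumerate}
The \emph{defect} of the tower is $\sum c_k=\dim(X)+\rho-\sum d_k$.
\end{definition}

\begin{proposition}\label{prop:tower}
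Every Fano manifold $X$ with $\iota_X>2c_X$ is a tower of defect $c_X$ such that all $d_i\ge\iota_X$ and the $H_i$ generate the nef cone.
\end{proposition}

The proof follows after two lemmas. First we note some formal properties.

\begin{remark}\label{rem:tower}
Let $X$ be a tower. Then $F_k$ is a tower with the numbers $d_i,c_i$, where $i>k$. For a subvariety $G\subseteq X$ put
$$
r_i(G)\ :=\ \dim\varphi_i(G)-\dim\varphi_{i-1}(G).
$$
Since $H_i$ is relatively ample for $Y_i\to Y_{i-1}$, we have $H_1^{r_1(G)}\cdots H_\rho^{r_\rho(G)}\cdot G>0$. If $G$ is contained in a subvariety $V$ and passes through a general point of $V$, then $r_i(G)\le r_i(V)$ by semicontinuity of the fiber dimension.
\end{remark}

The first lemma adapts Casagrande's method~\cite{Ca} from divisors to subvarieties of higher codimension.

\begin{lemma}\label{lem:barth}
Let $X$ be a Fano manifold and let $Z\subseteq X$ be a subvariety of codimension $h<\iota_X/2$. Then the curves in $Z$ span $N_1(X)$.
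\end{lemma}

\begin{proof}
Otherwise, there is a divisor $D\not\equiv0$ with $D|_Z\equiv0$. Changing the sign, we may assume that $D$ is not pseudoeffective. By~\cite[Sec.~2.1]{Ca}, there is a Mori program $X=X_0\dashrightarrow\ldots\dashrightarrow X_l$ for $D$ in which all rays are also negative for the canonical class. It ends with a contraction of fiber type.

Let $U_i\subseteq X_i$ be the open set not affected by the first $i$ steps. By the negativity lemma, the anticanonical degree of a curve meeting $U_i$ is at least that of its transform in $X$. So, for a rational curve, it is at least $\iota_X$.

Assume $Z\subseteq U_i$, and let $f$ be the contraction of $X_i$ in the program. Suppose that a component $E$ of its exceptional locus contains a point $z\in Z$; in the fiber type case, $E=X_i$. By~\cite[Thm.~1]{Ka}, the variety $E$ is covered by rational curves of anticanonical degree at most $2(\dim E-\dim f(E))$. Thus the fiber of $f$ has dimension at least $\iota_X/2>h$ at $z$. As $X_i$ is smooth at $z$, this fiber shares a curve with $Z$. The transform of $D$ is both negative and trivial on that curve, which is absurd.

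Hence $Z$ avoids all exceptional loci. This is impossible in the last step.
\end{proof}

\begin{construction}\label{constr:chain}
We recall a construction from~\cite{KMM}; see also~\cite[Constr.~4.3]{NO}. Let $X$ be a Fano manifold and let $\pi_0$ be its identity map. Suppose that $\pi_{j-1}$ is a nonconstant proper morphism with connected fibers, defined on a dense open subset of $X$. Denote its general fiber by $G_{j-1}$.

By~\cite[Thm.~2.1]{KMM}, there are rational curves that meet $G_{j-1}$ without lying in it. Let $\delta_j$ be their least anticanonical degree. Choose an irreducible component $\mathcal V_j$ of the space of rational curves containing such curves of degree $\delta_j$ for the general $G_{j-1}$, and let $\gamma_j$ be its numerical class. Let $\pi_j$ be the quotient by chains of members of $\mathcal V_1,\ldots,\mathcal V_j$ and their degenerations~\cite[Thm.~IV.4.16]{Ko}. The procedure stops with $G_k=X$. Every $G_j$ with $j\ge1$ is a Fano manifold of pseudoindex at least $\iota_X$, and it contains curves of the classes $\gamma_1,\ldots,\gamma_j$.
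\end{construction}

\begin{lemma}\label{lem:step}
In Construction~\ref{constr:chain}, the classes $\gamma_1,\ldots,\gamma_k$ are linearly independent and
$$
\varepsilon_j\ :=\ \dim(G_j)-\dim(G_{j-1})-(\delta_j-1)\ \ge\ 0.
$$
If $2\varepsilon_j<\iota_X$, then $\rho(G_j)\le\rho(G_{j-1})+1$.
\end{lemma}

\begin{proof}
Write $G=G_{j-1}$. Pull back a suitable hypersurface by $\pi_{j-1}$ and take the closure. This gives a divisor $D$ disjoint from $G$ with $D\cdot\gamma_j>0$, and the independence follows.

A limit of members of $\mathcal V_j$ meeting $G$ is connected and not contained in $G$. So it has a component that meets $G$ without lying in it. By minimality of $\delta_j$, the limit is irreducible and reduced. Thus the members of $\mathcal V_j$ with a marked point mapping to $G$ form a projective family. Let $M$ be the normalization of one of its components. From $\dim\mathcal V_j\ge\dim(X)+\delta_j-3$ we get $\dim(M)\ge\dim(G)+\delta_j-2$. We have a $\PP_1$-bundle $U\to M$, an evaluation map $U\to G_j$, and a section mapping to $G$.

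Suppose that a curve in $U$ is contracted to a point outside $G$. After base change we obtain a ruled surface with two-dimensional image and two disjoint sections. The first one is contracted and has negative self-intersection. The second one maps to $G$ and has positive self-intersection. So the two sections span the space of curve classes of the surface. But $D$ is trivial on both, contradicting $D\cdot\gamma_j>0$.

Hence the image $Z\subseteq G_j$ of $U$ has dimension at least $\dim(G)+\delta_j-1$. So $\varepsilon_j\ge0$, and $Z$ has codimension at most $\varepsilon_j$ in $G_j$. The space $N_1(U)$ is spanned by a fiber and the curves in the section. Now apply Lemma~\ref{lem:barth} to $Z\subseteq G_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Put $\rho=\rho(X)$. Choose a presentation $-K_X\equiv\sum a_iL_i$ as in the introduction such that $c:=\dim(X)+\rho-\sum a_i$ is less than $\iota_X/2$. Perform Construction~\ref{constr:chain} and put $\gamma=\gamma_1+\ldots+\gamma_k$.

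A nef class that is trivial on $\gamma$ is trivial on all components of the chains connecting the points of $X$. Hence it is numerically trivial~\cite[Prop.~IV.3.13.3]{Ko}. So $L_i\cdot\gamma\ge1$ for all $i$. From $\sum\delta_j=\sum a_iL_i\cdot\gamma$ and $\dim(X)=\sum(\delta_j-1+\varepsilon_j)$ we obtain
$$
c\ =\ (\rho-k)+\sum_j\varepsilon_j+\sum_i a_i(L_i\cdot\gamma-1).
$$
All terms on the right are nonnegative. In particular $\varepsilon_j\le c$, and Lemma~\ref{lem:step} yields $\rho(G_j)=j$ for all $j$. So $k=\rho$.

The $L_i$ with $L_i\cdot\gamma\ge2$ contribute at most $2c$ to $\sum a_iL_i\cdot\gamma$. Since $\delta_j\ge\iota_X>2c$, there is for each $j$ some $L_i$ with $L_i\cdot\gamma=L_i\cdot\gamma_j=1$. Call it $H_j$. The $H_j$ are dual to the $\gamma_j$, so they form a basis of $\Pic(X)$ and generate the nef cone. For the same reason, $H_1,\ldots,H_j$ give a basis of $\Pic(G_j)$. We have $-K_X=\sum\delta_jH_j$. Intersecting with $\gamma$ shows that no presentation has a larger sum of coefficients. Thus $c_X=\sum\varepsilon_j$.

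The general fiber $G'$ of the fibration given by $H_{j+1}+\ldots+H_\rho$ contains $G_j$. If $G'\ne G_j$, then some effective divisor coming from the target of $\pi_j$ meets $G'$ but not $G_j$. It is trivial on $\gamma_1,\ldots,\gamma_j$, hence numerically trivial on $G'$, which is absurd. So $G'=G_j$. Reversing the numbering of the $H_j$ gives the tower.
\end{proof}

We turn to the Picard number. For nef complexity less than two, the splitting below is part of~\cite{Wa}.

\begin{lemma}\label{lem:split}
Let $X$ be a tower of defect $c>0$ with $\rho(X)>2c$. Then $X\cong Y\times Y'$, where $Y$ is a Fano manifold with $c_Y\le c$ and $Y'$ is a product of projective spaces of positive dimension.
\end{lemma}

\begin{proof}
Choose a set $J$ of $c+1$ indices $j$ with $c_j=0$. Consider $P(t)=\chi(X,-\sum t_iH_i)$ on the box given by $0\le t_j\le d_j$ for $j\in J$ and $0\le t_i\le d_i-1$ for $i\notin J$. The side lengths add up to $\dim(X)+1$, and $P(0)=1$. So $P(t)\ne0$ for some lattice point $t\ne0$ of the box. By Kodaira vanishing, the set $S:=\{j\in J;\ t_j=d_j\}$ is nonempty.

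Let $X\to Y$ and $X\to Y'$ be the fibrations given by $\sum_{i\notin S}H_i$ and $\sum_{j\in S}H_j$. Let $\GG$ be the foliation and $F$ the general fiber of the first one. The class $L=\sum(d_i-t_i)H_i$ comes from an ample class on $Y$. For a resolution $\widetilde Y$ of $Y$, duality and vanishing give
$$
0\ \ne\ P(t)\ =\ \pm\chi(X,-L)\ =\ \pm\chi(\widetilde Y,-L)\ =\ \pm h^0(\widetilde Y,K_{\widetilde Y}+L).
$$
So $K_X-K_\GG+L$ is effective by~\eqref{eq:pull}. Put $M=\sum_{j\in S}d_jH_j$. Then $K_\GG+M$ is pseudoeffective by Theorem~\ref{thm:CP}~(ii). The sum of these two classes is $-\sum_{i\notin S}t_iH_i$. Hence both vanish, and $-K_\GG\equiv M$.

We claim $\dim(Y')\le\dim(F)$. Otherwise, let $X'\subseteq X$ be the preimage of a general complete intersection curve in $Y$. It is smooth, and $\GG$ restricts to the foliation given by its fibration, outside a set of codimension two. General fibers map finitely onto distinct subvarieties of $Y'$. So $M$ is nef and big on $X'$. For small $\epsilon>0$ we thus find a klt boundary $\Delta\equiv M-\epsilon F$ on $X'$. Theorem~\ref{thm:CP}~(ii) then says that $-\epsilon F$ is pseudoeffective, a contradiction.

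Remark~\ref{rem:tower} gives $\dim(F)\le\sum_{j\in S}(d_j-1)$. On the box $0\le u_j\le d_j-1$, the polynomial $\chi(Y',-\sum_{j\in S}u_jH_j)$ equals one at the origin and zero elsewhere. So $\dim(Y')\ge\sum_{j\in S}(d_j-1)$. Thus all three numbers agree, and $\prod_{j\in S}H_j^{d_j-1}=1$ on $Y'$. The same computation applies on $F$. Hence $F\to Y'$ has degree one, and the finite morphism $X\to Y\times Y'$ is an isomorphism.

Restricting $-K_X=\sum d_iH_i$ to the factors gives $c_Y\le c$ and $c_{Y'}\le0$. By~\cite[Thm.~1.4]{E+}, the factor $Y'$ is a product of projective spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
The first assertions are contained in Proposition~\ref{prop:tower}. For the product decomposition, apply that proposition and Lemma~\ref{lem:split} repeatedly; passing to a factor does not lower the pseudoindex. The case of nef complexity zero is~\cite[Thm.~1.4]{E+}.
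\end{proof}

\section{Counting sections}\label{sec:count}

We bound the number of sections from above by means of the tangent sheaf. Then we show that such a bound forces the existence of good divisors. No constant in this section depends on the dimension.

The first half of the next proof is the argument of~\cite[Lemma~2.3]{LZ} and~\cite[Thm.~3.2]{BY}, applied relative to a fibration.

\begin{proposition}\label{prop:count}
For every $C\ge1$ there is a $C'$ with the following property. Let $Z$ be smooth and projective, and let $\alpha$ be a movable class for which the slopes $\mu_i$ of $T_Z$ satisfy
$$
\mu_i\ \ge\ 1/C,\qquad \sum_i\max(0,1-\mu_i)\ \le\ C.
$$
Let $Z\to Y$ be a fibration with $m=\dim(Y)\ge1$, and let $L$ be the pullback of a line bundle on $Y$. If $L\cdot\alpha\le t+C$ for an integer $m\le t\le 2m$, then
$$
h^0(Z,L)\ \le\ C'\binom{t+m}{m}.
$$
\end{proposition}

\begin{proof}
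Let $\mathcal E_k$ be the kernel of the map from $H^0(Z,L)\otimes\OO_Z$ to the bundle of $(k-1)$-jets of $L$. This is a finite filtration of a trivial bundle, and
$$
\mathcal E_k/\mathcal E_{k+1}\ \subseteq\ \operatorname{Sym}^k\Omega_Z\otimes L.
$$
At the generic point, this subsheaf lies in $\operatorname{Sym}^kW\otimes L$, where $W$ is the $m$-dimensional space spanned by the differentials coming from $Y$.

Let $\mathcal Q_1,\ldots,\mathcal Q_l$ be the Harder--Narasimhan quotients of $\Omega_Z$, with slopes $-\nu_1,\ldots,-\nu_l$. Outside a set of codimension two, $\operatorname{Sym}^k\Omega_Z\otimes L$ is filtered with quotients $\bigotimes_i\operatorname{Sym}^{k_i}\mathcal Q_i\otimes L$. These are semistable of slope $L\cdot\alpha-\sum k_i\nu_i$. So the corresponding graded piece of $\mathcal E_k/\mathcal E_{k+1}$ has at most this slope. Choose a basis of $W$ adapted to the filtration of $\Omega_Z$. Then the rank of the graded piece is at most the number of monomials of multidegree $(k_1,\ldots,k_l)$ in this basis.

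The degrees of all graded pieces add up to zero. Give a basis vector belonging to $\mathcal Q_i$ the weight $\min(1,\nu_i)$. We conclude that there are $h^0(Z,L)$ distinct monomials in $m$ variables whose average weight is at most $\tau:=t+C$. The weights $w_1,\ldots,w_m$ of the variables lie in $[1/C,1]$ and satisfy $\sum(1-w_i)\le C$.

It remains to count monomials. Implied constants depend only on $C$. Put $\theta=t/(t+m)\in[1/2,2/3]$. The function $w\mapsto\log(1-\theta^w)$ has bounded derivative on $[1/C,1]$, so
$$
\Phi\ :=\ \prod_i(1-\theta^{w_i})^{-1}\ =\ O\bigl((1-\theta)^{-m}\bigr).
$$
Assign the probability $\theta^w/\Phi$ to each monomial of weight $w$. The exponents are then independent geometric random variables. Thus the weight is a sum of $m$ independent variables with variances bounded away from zero and bounded third moments. By the Berry--Esseen theorem, it lies in a given interval of length one with probability $O(m^{-1/2})$. So, for $k\in\ZZ$, the number of monomials with weight in $[\tau+k,\tau+k+1)$ is
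$$
O\bigl(m^{-1/2}(1-\theta)^{-m}\theta^{-t-k}\bigr)\ =\ O\Bigl(\theta^{-k}\binom{t+m}{m}\Bigr),
$$
where we used Stirling's formula.

Let $n_k$ of our $h^0(Z,L)$ monomials have weight in this interval. The bound on the average gives $\sum kn_k\le0$. Therefore
$$
h^0(Z,L)\ \le\ \sum_{k\le0}(1+|k|)\,n_k\ =\ O\Bigl(\binom{t+m}{m}\Bigr).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:hvector}
For every $c$ there are $m_0$ and $C_0$ with the following property. Let $m\ge m_0$, and let $P$ be a polynomial of degree at most $m$ that vanishes at $-1,\ldots,-(m-c)$. Assume $|P(t)|\le C\binom{t+m}{m}$ for all integers $m\le t\le2m$. Then
$$
P(t)\ =\ \sum_{i=0}^c h_i\binom{t+m-i}{m},\qquad\text{where } |h_i|\le C_0C.
$$
In particular, $P(1)=(m+1)P(0)+h_1$.
\end{lemma}

\begin{proof}
The polynomials $\binom{t+m-i}{m}$ with $0\le i\le m$ form a basis of the polynomials of degree at most $m$. Evaluating successively at $-1,-2,\ldots$ shows that the coefficients $h_i$ of $P$ vanish for $i>c$. For $m\to\infty$ and $t/m\to\sigma$, the quotient $\binom{t+m-i}{m}/\binom{t+m}{m}$ tends to $(\sigma/(1+\sigma))^i$. Fix $c+1$ distinct numbers $\sigma\in[1,2]$ and evaluate at $t=\lfloor\sigma m\rfloor$. We obtain a linear system for $h_0,\ldots,h_c$ with right hand side bounded by $C$. Its matrix converges to an invertible Vandermonde matrix.
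\end{proof}

\begin{lemma}\label{lem:member}
For all $c$ and $C$ there is a $d_0$ with the following property. Let $V$ be a Fano variety and let $H\not\equiv0$ be a nef Cartier divisor such that $-K_V-(d-1)H$ is ample for an integer $d\ge d_0$. Assume that, for some integer $m\le d+c$,
$$
h^0(V,tH)\ \le\ C\binom{t+m}{m}\qquad\text{for all } t\ge0.
$$
Then $|H|$ is nonempty and its general member is a Fano variety.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the multiplier ideal of the base ideal of $|H|$, and put $\mathcal J=0$ if $|H|$ is empty. As $V$ is klt, $\mathcal J$ contains the base ideal. Suppose $\mathcal J\ne\OO_V$ and consider
$$
P(t)\ :=\ \chi(V,tH)-\chi(V,\mathcal J\otimes\OO_V(tH)).
$$
For $t\ge2-d$, the class $tH-K_V-H$ is ample. By Kodaira and Nadel vanishing, both Euler characteristics are then dimensions of spaces of sections. It follows that $P$ vanishes at $-1,\ldots,2-d$, that $P(0)=1$ and $P(1)=0$, and that $0\le P(t)\le h^0(V,tH)$ for $t\ge0$. In particular, $d-2\le\deg(P)\le m$. For large $d_0$, Lemma~\ref{lem:hvector} applies with $c+2$ and gives $P(1)\ge m+1-C_0C>0$. This contradiction shows $\mathcal J=\OO_V$.

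So $|H|$ is nonempty and has no fixed divisor. Bertini's theorem on a log resolution shows that $(V,D)$ is plt for a general $D\in|H|$. By adjunction, $D$ is normal, klt and Gorenstein, hence canonical, and $-K_D$ is ample. Finally, $D$ is connected because $H^1(V,-H)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix $c$ and $\rho$ and consider towers $X$ of Picard number $\rho$ and defect at most $c$. A quantity is called \emph{bounded} if it is bounded in terms of $c$ and $\rho$. Throughout, all $d_i$ are assumed to be sufficiently large in terms of $c$ and $\rho$. We write $R=\cox(X)$.

\begin{definition}
A \emph{ladder} on $X$ is a sequence $x=(x_1,\ldots,x_s)$ in $R$, with degrees among $H_1,\ldots,H_\rho$, such that
\begin{enumerate}
\item[(i)] for each $l$, the zero scheme $V_l\subseteq X$ of $x_1,\ldots,x_l$ is a Fano variety of codimension $l$,
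\item[(ii)] the number of members of degree $H_i$ is $d_i-e_i$ with $e_i\ge2$.
\end{enumerate}
We call $V=V_s$ the \emph{end} of the ladder. Note that $-K_V=\sum e_iH_i$.
\end{definition}

The theorem will be a consequence of the following statement.

\begin{proposition}\label{prop:induction}
There are a constant $C$ and integers $1\le\alpha_1\le\ldots\le\alpha_\rho$, depending only on $c$ and $\rho$, such that the following holds for $\alpha(\sum t_iH_i):=\sum\alpha_it_i$.
\begin{enumerate}
\item[(i)] Every effective class $D=\sum t_iH_i$ satisfies $|t_i|\le C\alpha(D)$ for all $i$.
\item[(ii)] There is a ladder $x$ with all $e_i\le C$ such that $R/\langle x\rangle$ has a graded presentation with at most $C$ generators and relations, all of bounded degree.
\item[(iii)] The ring $R$, graded via $\alpha$, is free of rank at most $C$ over a graded polynomial subring.
\item[(iv)] Every effective divisor $D$ on $X$ has multiplicity at most $C\alpha(D)$ at each point.
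\end{enumerate}
\end{proposition}

We argue by induction on $\rho$ and assume from now on that the proposition holds for all smaller Picard numbers.

\begin{lemma}\label{lem:ladder}
Let $x$ be a ladder with end $V$.
\begin{enumerate}
\item[(i)] The sequence $x$ is regular in $R$.
\item[(ii)] We have $r_i(V)=e_i-1+c_i$, and the $H_i$ are numerically independent on $V$.
\item[(iii)] Let $L$ be a nonnegative integral combination of $H_1,\ldots,H_k$. Then the sections of $L$ on $V$ lift to $X$, and $h^0(V,L)$ depends only on $X$, $L$ and $e_1,\ldots,e_k$.
\item[(iv)] Being a ladder is an open condition on sequences of prescribed degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), fix a small rational $\epsilon>0$ and put $\Delta_l=(1-\epsilon)\sum_{k>l}\operatorname{div}(x_k)$. We show by descending induction that $(V_l,\Delta_l)$ is klt. If this holds for $l$, then $(V_{l-1},V_l+\Delta_l)$ is plt near $V_l$ by inversion of adjunction. Its log canonical class is antiample, so its non-klt locus is connected. Thus the pair is plt everywhere, and $(V_{l-1},\Delta_{l-1})$ is klt. Let $\epsilon$ tend to zero and apply Lemma~\ref{lem:regular}.

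For~(ii), let $B_i\subseteq Y_i$ be the zero set of the members of $x$ of degrees $H_1,\ldots,H_i$. As $H_i$ is ample over $Y_{i-1}$, all fibers of $B_i\to B_{i-1}$ are nonempty and have dimension at least $e_i-1+c_i$. Hence $B_i=\varphi_i(V)$ and $r_i(V)\ge e_i-1+c_i$. Both sides add up to $\dim(V)$, which gives equality. The independence follows from $r_i(V)>0$.

For~(iii), the lifting follows from Kodaira vanishing on the $V_l$. The Koszul complex expresses $h^0(V,L)=\chi(V,L)$ by the numbers $\chi(X,L-\sum u_iH_i)$ with $0\le u_i\le d_i-e_i$. Each of these is an $h^0$. Restriction to $F_k$ shows that it vanishes if $u_i>0$ for some $i>k$.

Assertion~(iv) holds because having the expected codimension is an open condition, and so is having canonical Gorenstein singularities in a flat family.
\end{proof}

We cut in the directions $H_1,\ldots,H_\rho$ one after the other. For $0\le k\le\rho$, let $(\mathrm S_k)$ be the statement that there are bounded numbers $e_1,\ldots,e_k$ with the following properties.
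\begin{enumerate}
\item[(a)] There is a ladder with $d_i-e_i$ members of degree $H_i$ for each $i\le k$, and no other members.
\item[(b)] Every ladder with exactly $d_i-e_i$ members of degree $H_i$ for each $i\le k$ can be extended by three members of any one of the degrees $H_1,\ldots,H_k$.
\item[(c)] Let $V$ be the end of a ladder as in~(a), let $B$ be the normalization of $\varphi_k(V)$, and put $b=\dim(B)$ and $A=H_1+\ldots+H_k$. Then the degree $A^b$ on $B$ is bounded.
\end{enumerate}
Note that $b$ is bounded by Lemma~\ref{lem:ladder}~(ii). The statement $(\mathrm S_0)$ is trivial.

To pass from $k$ to $k+1$ we need control of the Weil divisors on $V$. For this we use the generic ladder.

\begin{construction}\label{constr:generic}
Assume $(\mathrm S_k)$ with $k<\rho$. Let $\mathcal A$ be the affine space of all sequences with the degrees of a ladder as in~(a), and let $\KK$ be its function field. By Lemma~\ref{lem:ladder}~(iv), the generic sequence is a ladder. Denote its end by $V_\KK$, and the base change to an algebraic closure of $\KK$ by $V$. This closure is isomorphic to $\CC$ as a field, so all previous results apply to $V$. For $k=0$ we have $V=X$.

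Let $U\subseteq X$ be the complement of the base loci of $|H_1|,\ldots,|H_k|$. By~(b), these loci meet $V$ in codimension at least two. The incidence variety in $U\times\mathcal A$ is a vector bundle over $U$. Its generic fiber over $\mathcal A$ is the part of $V_\KK$ lying in $U$. Hence $\Pic(X)\to\Cl(V_\KK)$ is surjective, and $V$ meets every dense open subset of $X$ defined over $\CC$. In particular, the general fiber of $V\to B$ is a tower $F_k$ as in Remark~\ref{rem:tower}.
\end{construction}

\begin{lemma}\label{lem:form}
In Construction~\ref{constr:generic}, there is a linear form $\alpha_V\colon\Pic(X)\to\ZZ$ with bounded nonnegative values on the $H_i$ such that
$$
0\ <\ \alpha_V(H_{k+1})\ \le\ \ldots\ \le\ \alpha_V(H_\rho),
$$
and $\alpha_V(D)>0$ for every class $D\ne0$ that is $\QQ$-effective on $V$. For $k=0$, the form can be chosen to depend only on $c$ and $\rho$ and to satisfy Proposition~\ref{prop:induction}~(i).
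\end{lemma}

\begin{proof}
For $\rho=1$ take $\alpha_V(H_1)=1$. Otherwise put $l=\max(k,1)$. The general fiber $F$ of $V\to\varphi_l(V)$ is a tower of Picard number $\rho-l$. The induction hypothesis provides a form $\alpha'$ and a constant $C'$ for $F$.

Write a class as $D=D''+D'$, with $D''$ in the span of $H_1,\ldots,H_l$ and $D'$ in the span of the other $H_i$. Put $E=\sum_{i\le l}c_iH_i$. We claim that, if $D$ is effective on $V$, then
\begin{equation}\label{eq:eff}
D''+2C'\alpha'(D')E\quad\text{is $\QQ$-effective on } V.
\end{equation}
This is clear for $D'=0$. Otherwise $\alpha'(D')>0$, and we put $\lambda=1/(2C'\alpha'(D'))$. Take $D$ to be an effective divisor. By assertion~(iv) for $F$, the pair $(F,\lambda D|_F)$ is klt. By assertion~(i) for $F$, the class $\sum_{i>l}d_iH_i-\lambda D'$ is nef. Let $\Delta$ be the sum of $\lambda D$ and a general $\QQ$-divisor in this class. Then $(F,\Delta|_F)$ is klt and $K_F+\Delta|_F\equiv0$.

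Let $\GG$ be the foliation given by $\varphi_l$ on a resolution of $V$. Theorem~\ref{thm:CP}~(ii) shows that $K_\GG+\Delta$ is pseudoeffective. By Lemma~\ref{lem:adjoint}, Lemma~\ref{lem:ladder}~(ii) and~\eqref{eq:pull}, the class
$$
K_V-K_\GG+\sum_{i\le l}(e_i+c_i)H_i
$$
is $\QQ$-effective on $V$. On $V$, the sum of these two classes is $\lambda D''+E$. Now Remark~\ref{rem:fano}~(ii) gives~\eqref{eq:eff}.

Define $\beta(tH_1)=t$ if $k=0$, and $\beta(D'')=D''\cdot A^{b-1}$, computed on $B$, if $k>0$. By~(c), the $\beta(H_i)$ are bounded nonnegative integers. Moreover, $\beta(D'')>0$ if $D''\ne0$ is $\QQ$-effective on $V$. Choose an integer $M>4C'\beta(E)$ depending only on $c$ and $\rho$, and put
$$
\alpha_V(D)\ :=\ \beta(D'')+M\alpha'(D').
$$
For effective $D$, the claim gives $\beta(D'')\ge-M\alpha'(D')/2$. Hence $\alpha_V(D)\ge M\alpha'(D')/2$ and $\alpha_V(D)\ge|\beta(D'')|$. Together with assertion~(i) for $F$, this implies all the assertions.
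\end{proof}

The slope estimates in the next proof follow the pattern of H\"oring~\cite{Ho} and Ou~\cite{Ou}.

\begin{lemma}\label{lem:upper}
In Construction~\ref{constr:generic}, put $H=H_{k+1}$ and $m=b+d_{k+1}-1+c_{k+1}$. For every integer $u\ge0$ there is a constant $C_u$, depending only on $u$, $c$ and $\rho$, such that
$$
h^0(V,tH+uA)\ \le\ C_u\binom{t+m}{m}\qquad\text{for } m\le t\le2m.
$$
\end{lemma}

\begin{proof}
Let $Z\to V$ be a resolution defined over $\KK$. Given a divisor on $Z$, push it forward to $V$ and average over its Galois conjugates. The class of the result is a unique rational combination of the $H_i$. Applying $\alpha_V/\alpha_V(H)$ to it defines a Galois invariant movable class $\xi$ on $Z$. The numbers $\xi_i:=H_i\cdot\xi$ are bounded and nonnegative, and $\xi_i\ge\xi_{k+1}=1$ for $i>k$. Being unique, the Harder--Narasimhan filtration of $T_Z$ for $\xi$ is defined over $\KK$.

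Let $\FF\ne T_Z$ be a member of this filtration that has only positive slopes; we allow $\FF=0$. Put $\mathcal Q=T_Z/\FF$. We show
\begin{equation}\label{eq:quot}
c_1(\mathcal Q)\cdot\xi\ \ge\ \frac1{\alpha_V(H)},\qquad\quad c_1(\mathcal Q)\cdot\xi\ \ge\ \rk(\mathcal Q)-b-\sum_i c_i\xi_i.
\end{equation}
By Theorem~\ref{thm:CP}~(i), the sheaf $\FF$ is given by a fibration on a higher smooth model of $Z$. Let $G$ be its general fiber.

As $V$ is canonical, $K_G-K_V|_G$ is effective. Apply Theorem~\ref{thm:CP}~(ii) to the pullback of a general $\QQ$-divisor in the class $-K_V$. It shows that the push-forward $K_\FF-K_V$ of $c_1(\mathcal Q)$ is $\QQ$-effective. This class is defined over $\KK$, so it is an integral combination of the $H_i$. It is nonzero, since otherwise $\det(\mathcal Q)^*\subseteq\Omega_Z^{\rk(\mathcal Q)}$ would contradict Remark~\ref{rem:fano}~(iii). Lemma~\ref{lem:form} gives the first inequality.

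Let $r_i$ be the numbers of Remark~\ref{rem:tower} for the image of $G$ in $V$. The differences $q_i:=r_i(V)-r_i$ are nonnegative and add up to $\rk(\mathcal Q)$. By Lemma~\ref{lem:adjoint} and Theorem~\ref{thm:CP}~(ii), the class $K_\FF+\sum(r_i+1)H_i$ is pseudoeffective. Therefore
$$
c_1(\mathcal Q)\cdot\xi\ \ge\ \sum_i(e_i-r_i-1)\xi_i\ =\ \sum_i(q_i-c_i)\xi_i.
$$
Since $q_1+\ldots+q_k\le b$, the second inequality follows.

Apply the first inequality of~\eqref{eq:quot} to the largest member with only positive slopes. It shows that this member is $T_Z$. So~\eqref{eq:quot} holds for every member $\FF\ne T_Z$. Applied to the quotient collecting the slopes less than one, it bounds $\sum\max(0,1-\mu_i)$ by a constant $C$. Applied to the last quotient, of rank $q$ say, it bounds the least slope from below by both $1/(q\,\alpha_V(H))$ and $1-C/q$. So the least slope is bounded away from zero.

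Now use Proposition~\ref{prop:count} for the fibration given by $A+H$, whose target has dimension $m$.
\end{proof}

\begin{lemma}\label{lem:next}
For $k<\rho$, the statement $(\mathrm S_k)$ implies $(\mathrm S_{k+1})$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{lem:upper} and put $d=d_{k+1}$. For $u\ge0$, the polynomial $\chi(V,tH+uA)$ in $t$ has degree at most $m$. It equals $h^0(V,tH+uA)$ for $t>-d$. Restriction to $F_k$ shows that it vanishes for $-d<t<0$. The number $c':=m-(d-1)$ is bounded, so Lemma~\ref{lem:hvector} gives
$$
\chi(V,tH+uA)\ =\ \sum_{i=0}^{c'}h_i(u)\binom{t+m-i}{m},
$$
where the $h_i(u)$ are bounded in terms of $u$, $c$ and $\rho$.

Let $V'$ be the end of any ladder with the given $e_1,\ldots,e_k$ and with $s$ members of degree $H$. Taking differences and using Lemma~\ref{lem:ladder}~(iii), we obtain for $t,u\ge0$
\begin{equation}\label{eq:hilb}
h^0(V',tH+uA)\ =\ \sum_{i=0}^{c'}h_i(u)\binom{t+m-s-i}{m-s}.
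\end{equation}
For $u=0$, this is at most a bounded multiple of $\binom{t+m-s}{m-s}$. So Lemma~\ref{lem:member} provides a bounded $d_0\ge3$ such that the ladder can be extended by a member of degree $H$ whenever $d-s\ge d_0$. Then $e_{k+1}:=d_0+3$ satisfies~(a) and~(b).

For $s=d-e_{k+1}$, the number $b'=m-s$ is bounded. The function $u\mapsto h^0(V',u(H+A))$ is a polynomial of degree $b'$. By~\eqref{eq:hilb}, its values at $u=0,\ldots,b'$ are bounded. Hence so is its leading coefficient, which proves~(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Lemma~\ref{lem:form} with $k=0$ gives the form $\alpha$ and assertion~(i). By Lemma~\ref{lem:next}, the statement $(\mathrm S_\rho)$ holds. Let $x$ be a ladder as in~(a). Its end $V$ is a Fano variety of bounded dimension.

We first identify the Cohen--Macaulay ring $R/\langle x\rangle$. For every point of $\Spec R$ outside $\widehat X$, there is an $i$ such that all elements of degree $H_i$ vanish at that point. By~(b) and Lemma~\ref{lem:ladder}~(i), the complement of $\widehat X$ therefore has codimension at least three in $\Spec R/\langle x\rangle$. The remaining open part is the restriction of the torsor $\widehat X\to X$ to $V$. The local cohomology sequence gives
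\begin{equation}\label{eq:section}
R/\langle x\rangle\ =\ \bigoplus_{L\in\Pic(X)}H^0(V,L),\qquad\quad H^1(V,L)\ =\ 0\ \text{ for all } L\in\Pic(X).
\end{equation}

The varieties $V$ form a bounded family by~\cite[Cor.~1.8]{HMX}. In particular, a bounded multiple of $-K_V$ is very ample. By Kodaira vanishing and Castelnuovo--Mumford regularity, there is a bounded $a$ such that $-aK_V$ and all $H_i-aK_V$ are very ample. Their degrees are bounded, because $-K_V-H_i$ is nef. So the data $(V,H_1,\ldots,H_\rho)$ occur as fibers of finitely many projective families $\mathcal W\to S$ with $\rho$ line bundles. After stratifying, we may assume that $S$ is smooth, affine and irreducible, that the family is flat, and that all fibers are Fano varieties.

Then $\mathcal W$ is canonical and $-K_{\mathcal W}$ is ample over $S$. By~\cite[Cor.~1.1.9]{BCHM}, the algebra $\bigoplus_{L\in\ZZ^\rho}H^0(\mathcal W,L)$ is finitely generated over $\OO(S)$. By~\eqref{eq:section} and cohomology and base change, each of its graded pieces is locally free at the point corresponding to $V$, with fiber $H^0(V,L)$. Thus a finite presentation of this algebra specializes to one of $R/\langle x\rangle$. This proves~(ii). It also shows that only finitely many Hilbert series occur for $R/\langle x\rangle$.

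By~(i), the form $\alpha$ defines a positive grading of $R$. By~(ii), the ring $R/\langle x\rangle$ has a homogeneous system of parameters $y$ of one bounded degree. Its colength $\ell$ is determined by this degree and the Hilbert series, hence bounded. The sequence $x$ together with homogeneous lifts of $y$ generates a polynomial ring $R_0\subseteq R$, over which $R$ is free of rank $\ell$. This proves~(iii).

For~(iv), let $f\in R$ define $D$. The multiplicity of $D$ at a point is the order of $f$ at a point $z\in\widehat X$ above it. The element $f$ divides its norm $g\in R_0$, which is a polynomial of total degree at most $\ell\alpha(D)$. Take a line in $\Spec R_0$ through the image of $z$ on which $g$ does not vanish identically. Its preimage has a branch through $z$ with ramification index at most $\ell$. Along this branch, $g$ has order at most $\ell^2\alpha(D)$. This bounds the order of $f$ at $z$.
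\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $N(c)>2c$. A factor that is a projective space only adds free variables of one nef degree to the Cox ring. So, by Theorem~\ref{thm:nef} and Proposition~\ref{prop:tower}, we may assume that $X$ is a tower of defect at most $c$ with $\rho\le2c$ and all $d_i\ge\iota_X$. For large $N(c)$, Proposition~\ref{prop:induction} applies, with constants depending only on $c$. Let $x$ be its ladder and let $R_0\subseteq R$ be its polynomial subring, of corank $\ell:=\rk_{R_0}(R)$.

As seen above, every point of $\Spec R$ outside $\widehat X$ is a zero of all members of $x$ of some degree $H_i$. Since $x$ is a regular sequence, the singular locus of $\Spec R$ has codimension at least $\min(d_i-e_i)$. We choose $N(c)$ so large that this number exceeds $\ell^3$.

Choose a homogeneous basis of $R$ over $R_0$. The multiplication is given by $\ell^3$ homogeneous structure constants in $R_0$. Let $\mathfrak q\subseteq R_0$ be a prime that is minimal over those of positive degree. It has height at most $\ell^3$. Let $\overline R$ be the fiber of $R$ over the origin of $\Spec R_0$; this is a local Artinian algebra. Modulo $\mathfrak q$, the structure constants of $R$ are those of $\overline R$. So
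$$
R/\mathfrak qR\ \cong\ (R_0/\mathfrak q)\otimes_\CC\overline R.
$$

Let $\mathfrak p\subseteq R$ be the unique prime over $\mathfrak q$. It has the same height as $\mathfrak q$, so $R_{\mathfrak p}$ is regular. By flatness, a regular system of parameters of $(R_0)_{\mathfrak q}$ is a regular sequence in $R_{\mathfrak p}$. The quotient is $\kappa(\mathfrak q)\otimes_\CC\overline R$, which is therefore a complete intersection. Hence so is $\overline R$. As $\overline R$ is the quotient of $R$ by a homogeneous regular sequence, $R$ is a complete intersection too.

Finally, since $x$ is regular, the presentation of Proposition~\ref{prop:induction}~(ii) lifts to a presentation of $R$. Its generators are $x$ and lifts of the given generators, and its relations have the given degrees. A minimal generating subset of these relations is a regular sequence, because $R$ is a complete intersection. After enlarging $N(c)$, this presentation has all the properties claimed.
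\end{proof}

\section{Examples}\label{sec:ex}

We look at the role of the pseudoindex, at the bound on the Picard number, and at the singularities of ladders.

\begin{example}\label{ex:grass}
For $c\ge2$, the Grassmannian $G(2,c+3)$ has nef complexity $c$ and pseudoindex $c+3$. Its Cox ring is the Pl\"ucker algebra, which is not a complete intersection. So $N(c)\ge c+4$. The products $G(2,c+3)\times\PP_n$ have nef complexity at most $c$ and arbitrarily large dimension, and their Cox rings are not complete intersections either.
\end{example}

\begin{example}
A smooth divisor of bidegree $(1,1)$ in $\PP_n\times\PP_n$, where $n\ge2$, has nef complexity one and pseudoindex $n$. For $n>2c$, the product of $c$ such divisors has nef complexity $c$ and Picard number $2c$, and it has no projective space as a factor. So the bound on $\rho(X_0)$ in Theorem~\ref{thm:nef} is sharp.
\end{example}

\begin{example}
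Singular members of ladders cannot be avoided in our procedure. Let $n\ge4$ and let $Y$ be a smooth sextic in the weighted projective space with coordinates $T_1,\ldots,T_n$ of weight one and two further coordinates of weights two and three. The $T_i$ have a single common zero $y\in Y$, at which they give local coordinates. Consider
$$
X\ =\ V(T_1S_1+\ldots+T_nS_n)\ \subseteq\ Y\times\PP_{n-1}.
$$
This is a Fano manifold of dimension $2n-2$ with $-K_X=(n-2)H_1+(n-1)H_2$, where $H_1$ and $H_2$ come from the two factors. So $c_X\le3$ and $\iota_X\ge n-2$. Every member of $|H_1|$ has the form $V(a_1T_1+\ldots+a_nT_n)$, and it is singular at the point $(y,[a_1,\ldots,a_n])$.
\end{example}

\end{document}
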